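\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1,height=620pt,width=410pt,tmargin=100pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{comp}{Comparison Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[The Weyl law by comparison of volumes]{The Weyl law for the phase transition spectrum by comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl law of Gaspar and Guaraco for the phase transition spectrum of a compact Riemannian manifold. It rests on one inequality: if $M$ has less volume than $N$, then the spectrum of $M$ exceeds that of $N$ by at most an additive constant. This reduces the law to the case of a cube, which we treat directly. We use only three basic properties of the cohomological index and textbook facts about Sobolev functions.
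\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a compact Riemannian manifold and let $W$ be an even double-well potential, such as $W(t)=(1-t^2)^2/4$. This note concerns the min-max values of the \emph{Allen-Cahn energy}
\[
E_\e(u)=\int_M \frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e},\qquad u\in H^1(M).
\]
As $\e\to0$, this functional approximates $2\sigma$ times the area of a hypersurface, where $\sigma=\int_{-1}^1\sqrt{W/2}$; see Modica-Mortola \cite{MM}. Guaraco \cite{Gua} turned this relation into a min-max construction of minimal hypersurfaces. Gaspar and Guaraco \cite{GG1} then used the symmetry $u\mapsto-u$ to define a min-max value $c_\e(p,M)$ for each $p\in\N$. The numbers
\[
\ell_p(M)=\frac1{2\sigma}\liminf_{\e\to0^+}c_\e(p,M)
\]
form the \emph{phase transition spectrum} of $M$.

The model for this sequence is the volume spectrum studied by Gromov \cite{Gr1,Gr2} and Guth \cite{Guth}. Liokumovich-Marques-Neves \cite{LMN} proved that the volume spectrum obeys a Weyl law, which led to the generic density and equidistribution of minimal hypersurfaces \cite{IMN,MNS}. Gaspar and Guaraco \cite{GG2} established the following counterpart, of which we give a new proof.

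\begin{main}
Fix $W$ and $n\geq1$. There is a constant $\tau(n)\in(0,\infty)$ such that every compact Riemannian manifold $(M^{n+1},g)$, with empty or piecewise smooth boundary, satisfies
\[
\lim_{p\to\infty}p^{-\frac1{n+1}}\ell_p(M)=\tau(n)\vol(M,g)^{\frac n{n+1}}.
\]
\end{main}

The proof in \cite{GG2} follows the plan of \cite{LMN}. It starts from the sublinear bounds of \cite{GG1} and a Lusternik-Schnirelman inequality for weighted packings, and obtains the law for a cube. It passes to Euclidean domains by packing cubes into a domain, and then copies of the domain into a cube. A further packing gives the lower bound on a manifold. For the upper bound, the manifold is cut into pieces, which are joined by thin tubes to form a Euclidean domain. For closed manifolds one can instead combine \cite{LMN} with Dey's theorem \cite{Dey} that the two spectra coincide; both of those results use geometric measure theory. The plan of \cite{LMN}, tubes included, also underlies Wu's recent Weyl law in higher codimension \cite{Wu}.

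We replace all the steps after the cube by one statement.

\begin{comp}
Let $M$ and $N$ be as above, of the same dimension. If $\vol(M)<\vol(N)$, then there is a constant $C$ such that
\[
\ell_p(M)\leq\ell_p(N)+C\qquad\text{for all }p\in\N.
\]
\end{comp}

To prove it, we cover $M$ by almost Euclidean cubes of one size, find equally many disjoint and slightly larger cubes in $N$, and copy functions from the latter to the former. Since either manifold may be a cube, the theorem gives both halves of the Weyl law. No tubes are needed and Euclidean domains require no separate treatment. The Lusternik-Schnirelman inequality is used only for a cube divided into equal subcubes. The sublinear bounds are also needed only for the cube, where we prove them in a few lines.

Several ingredients come from earlier work. The observation that cutting and regluing has a cost independent of $p$ is from \cite{LMN}, and its implementation by truncating functions is from \cite{GG2}. The subdivision argument on the cube goes back to \cite{Gr1,LMN}, and sweepouts by zero sets of polynomials appear in \cite{Guth}. De Rosa and Halavati \cite{DH} also cut and rearrange coordinate cubes, together with a join construction, for the upper bound in their anisotropic Weyl law. The contribution of this note is to formulate the comparison for an arbitrary pair of manifolds, to prove it by counting cubes, and to make it carry the whole passage from the cube to $M$.

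\subsection*{Outline of the paper}
Section~\ref{sec:spectrum} contains the definitions and two elementary lemmas. Section~\ref{sec:cube} treats the cube. In Section~\ref{sec:manifolds} we prove the Comparison Theorem and deduce the Main Theorem.

\section{The phase transition spectrum}\label{sec:spectrum}

We write $d=n+1\geq2$ and $\N=\{1,2,\dots\}$. We assume only that $W\in C^1(\R)$ is even and nonnegative, with $W(1)=0<W(0)$. Every potential allowed in \cite{GG2} has these properties.

By a \emph{region} we mean a nonempty, relatively compact open subset $\Omega$ of a Riemannian $d$-manifold without boundary, such that $\partial\Omega$ has measure zero. The interior of a compact manifold with empty or piecewise smooth boundary is a region, as one sees by extending the manifold and its metric past the boundary. We prove both theorems for all regions. The cubes $Q_r=(0,r)^d$ and $Q=Q_1$ carry the Euclidean metric.

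\subsection{The cohomological index}
Let $A$ be a compact subset of a Hilbert space which is symmetric, that is, $A=-A$. If $0\notin A$, let $w\in\check H^1(A/{\pm};\Z_2)$ be the class of the double cover $A\to A/{\pm}$. The Fadell-Rabinowitz index of $A$ is
\[
\ind(A)=\sup\{k\geq1: w^{k-1}\neq0\}.
\]
One sets $\ind(\emptyset)=0$, and $\ind(A)=\infty$ if $0\in A$. We use the following standard properties \cite{FR}, valid for compact symmetric sets $A$ and $B$.
\begin{enumerate}
\item[(I1)] If there is an odd continuous map $A\to B$, then $\ind(A)\leq\ind(B)$.
\item[(I2)] $\ind(A\cup B)\leq\ind(A)+\ind(B)$.
\item[(I3)] The unit sphere of $\R^k$ has index $k$.
\end{enumerate}

\subsection{The min-max values}
For $\e>0$, an open set $U$ and $u\in H^1(U)$, put
\[
e_\e(u)=\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e},\qquad E_\e(u,U)=\int_Ue_\e(u)\in[0,\infty].
\]
By Fatou's lemma, $E_\e(\cdot,U)$ is lower semicontinuous on $H^1(U)$. As in \cite{GG1,GG2}, for a region $\Omega$ and $p\in\N$ we define
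\[
c_\e(p,\Omega)=\inf_A\,\sup_{u\in A}E_\e(u,\Omega),\qquad
\ell_p(\Omega)=\frac1{2\sigma}\liminf_{\e\to0^+}c_\e(p,\Omega),
\]
where $A$ ranges over the compact symmetric subsets of $H^1(\Omega)$ with $\ind(A)\geq p+1$. Both quantities are nondecreasing in $p$.

\begin{lemma}\label{lem:transfer}
Let $T:H^1(\Omega')\to H^1(\Omega)$ be odd and continuous, and let $a>0$ and $b\geq0$. If $E_\e(Tu,\Omega)\leq aE_{\e'}(u,\Omega')+b$ for all $u$, then
\[
c_\e(p,\Omega)\leq a\,c_{\e'}(p,\Omega')+b\qquad\text{for all }p.
\]
\end{lemma}

\begin{proof}
By (I1), if $A$ is admissible for $c_{\e'}(p,\Omega')$, then $T(A)$ is admissible for $c_\e(p,\Omega)$.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $f:U\to U'$ be a diffeomorphism of Riemannian $d$-manifolds such that $\alpha|\xi|\leq|Df(\xi)|\leq\beta|\xi|$ for all tangent vectors $\xi$, where $\alpha,\beta>0$. Then $u\mapsto u\circ f$ is a bounded linear map $H^1(U')\to H^1(U)$, and
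\[
E_\e(u\circ f,U)\leq\beta\alpha^{-d}\,E_{\beta\e}(u,U').
\]
\end{lemma}

\begin{proof}
We have $|\nabla(u\circ f)|\leq\beta\,|\nabla u|\circ f$, and hence $e_\e(u\circ f)\leq\beta\,e_{\beta\e}(u)\circ f$. The Jacobian of $f$ is at least $\alpha^d$, so both claims follow by a change of variables.
\end{proof}

Applying the two lemmas to the dilation $Q_r\to Q$ and to its inverse, we find $c_\e(p,Q_r)=r^nc_{\e/r}(p,Q)$. Thus
\begin{equation}\label{eq:scale}
\ell_p(Q_r)=r^n\ell_p(Q).
\end{equation}

\section{Weyl law for the cube}\label{sec:cube}

In this section $C$ denotes constants that depend only on $n$ and $W$.

\begin{thm}\label{thm:cube}
The number $\tau(n):=\sup_p p^{-1/d}\ell_p(Q)$ is positive and finite, and
\[
\lim_{p\to\infty}p^{-1/d}\ell_p(Q)=\tau(n).
\]
\end{thm}

The next three lemmas give, in turn, the convergence, the positivity and the finiteness.

\begin{lemma}[Lusternik-Schnirelman inequality]\label{lem:LS}
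For all $k,p\in\N$ we have $\ell_{k^dp}(Q)\geq k\,\ell_p(Q)$.
\end{lemma}

\begin{proof}
Divide $Q_k$ into $k^d$ open unit cubes $Q^i$. Fix $t<c_\e(p,Q)$ and a compact symmetric set $A\subset H^1(Q_k)$ with $\ind(A)\geq k^dp+1$. The sets
\[
A_i=\{u\in A:E_\e(u,Q^i)\leq t\}
\]
are symmetric, and compact by lower semicontinuity. Restriction to $Q^i$ maps $A_i$ onto a set on which the energy is at most $t<c_\e(p,Q^i)$. That set has index at most $p$, so $\ind(A_i)\leq p$ by (I1). By (I2), some $u\in A$ lies in none of the $A_i$, and then $E_\e(u,Q_k)>k^dt$. Hence $c_\e(k^dp,Q_k)\geq k^dc_\e(p,Q)$. Let $\e\to0$ and use \eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $\ell_1(Q)>0$.
\end{lemma}

\begin{proof}
We use the Modica-Mortola substitution $F(t)=\int_0^t\min\{1,\sqrt{2W}\}$. This function is odd, nondecreasing, Lipschitz and $C^1$, and
\[
|\nabla F(u)|\leq\sqrt{2W(u)}\,|\nabla u|\leq e_\e(u).
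\]
Since $W(0)>0$, there is $a>0$ such that $|F|+W\geq a$ on $\R$.

Let $A\subset H^1(Q)$ have index at least $2$. The odd continuous function $u\mapsto\int_QF(u)$ vanishes at some $u\in A$, since otherwise its sign would map $A$ to $S^0$, against (I1) and (I3). For this $u$, the $L^1$ Poincar\'e inequality gives
\[
a\leq\int_Q|F(u)|+\int_QW(u)\leq C\int_Q|\nabla F(u)|+\e E_\e(u,Q)\leq(C+\e)E_\e(u,Q).
\]
Therefore $c_\e(1,Q)\geq a/(C+\e)$.
\end{proof}

\begin{lemma}\label{lem:finite}
For all $\e>0$ and $p\in\N$ we have $c_\e(p,Q)\leq Cp^{1/d}$.
\end{lemma}

\begin{proof}
Let $k=\lceil p^{1/d}\rceil$, and let $V$ be the space of polynomials on $\R^d$ of degree at most $k$ in each variable. Then $\dim V=(k+1)^d\geq p+1$. Fix a smooth probability density $\rho$ supported in the unit ball $B$. For $P\in V\setminus\{0\}$ put
\[
s=\sgn P,\qquad u_P(x)=\int_B\rho(y)\,s(x+\e y)\,dy .
\]
The zero set of $P$ has measure zero, so $P\mapsto s\in L^1_{\rm loc}(\R^d)$ is continuous by dominated convergence. Hence $P\mapsto u_P\in H^1(Q)$ is odd and continuous. By (I1) and (I3), the image of the unit sphere of $V$ has index at least $p+1$. It remains to show that $E_\e(u_P,Q)\leq Ck$.

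Consider the bounded function $\delta(x)=\int_B|s(x+\e y)-s(x)|\,dy$. Since $\int\rho=1$ and $\int\nabla\rho=0$, we have
\[
|u_P-s|+\e|\nabla u_P|\leq C\delta .
\]
Moreover $|u_P|\leq1$, $W$ is Lipschitz on $[-1,1]$, and $W(s)=0$ almost everywhere. Thus, almost everywhere,
\begin{equation}\label{eq:density}
e_\e(u_P)\leq C(\delta^2+\delta)/\e\leq C\delta/\e .
\end{equation}
On a line parallel to a coordinate axis, $P$ either vanishes identically or has at most $k$ zeros. So if $z$ is parallel to an axis, the integral of $|s(x+z)-s(x)|$ over any translate of $Q$ is at most $2k|z|$. Moving one coordinate at a time, we get
\[
\int_Q|s(x+z)-s(x)|\,dx\leq2k\,(|z_1|+\dots+|z_d|)\qquad\text{for all }z\in\R^d.
\]
Hence $\int_Q\delta\leq Ck\e$, and \eqref{eq:density} gives $E_\e(u_P,Q)\leq Ck$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Lemmas \ref{lem:positive} and \ref{lem:finite} show that $0<\tau(n)<\infty$. Fix $p$. For $q\geq p$, monotonicity and Lemma \ref{lem:LS} give $\ell_q(Q)\geq\lfloor(q/p)^{1/d}\rfloor\,\ell_p(Q)$. Therefore
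\[
\liminf_{q\to\infty}q^{-1/d}\ell_q(Q)\geq p^{-1/d}\ell_p(Q).
\]
Taking the supremum over $p$ finishes the proof.
\end{proof}

\section{Weyl law for compact manifolds}\label{sec:manifolds}

We prove the Comparison Theorem in the following form, which is uniform in $\e$.

\begin{thm}\label{thm:comparison}
Let $\Omega$ and $\Omega'$ be regions, possibly in different manifolds, with $\vol(\Omega)<\vol(\Omega')$. There are constants $\beta,C>0$ such that
\[
c_\e(p,\Omega)\leq c_{\beta\e}(p,\Omega')+C\qquad\text{for all }p\in\N\text{ and }\e>0.
\]
In particular, $\ell_p(\Omega)\leq\ell_p(\Omega')+C/(2\sigma)$ for all $p$.
\end{thm}

We first count cubes. For $L>1$, call a smooth embedding $\phi$ of an open subset of $\R^d$ into the ambient manifold an \emph{$L$-chart} if $L^{-1}|\xi|\leq|D\phi(\xi)|\leq L|\xi|$ for all $\xi$. An \emph{$L$-cube of side $h$} is a set $\phi(Q_h)$, where $\phi$ is an $L$-chart defined on a neighborhood of $\overline{Q_h}$.

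\begin{lemma}\label{lem:count}
Let $\Omega$ be a region and let $L>1$. For all sufficiently small $h>0$:
\begin{enumerate}
\item[(a)] $\Omega$ is covered by the closures of at most $L^{d+1}\vol(\Omega)h^{-d}$ $L$-cubes of side $h$;
\item[(b)] $\Omega$ contains at least $L^{-d-1}\vol(\Omega)h^{-d}$ disjoint $L$-cubes of side $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using normal coordinates, cover $\overline\Omega$ by finitely many coordinate balls $B_i$, each compactly contained in the image of an $L$-chart $\phi_i$. The sets $U_i=(\Omega\cap B_i)\setminus\bigcup_{j<i}B_j$ partition $\Omega$ and have boundaries of measure zero. Thus $K_i=\phi_i^{-1}(U_i)$ is Jordan measurable, and
\[
L^{-d}\vol(\Omega)\leq\sum_i|K_i|\leq L^d\vol(\Omega).
\]
Consider the grid of closed cubes of side $h$ in $\R^d$. As $h\to0$, the number of these cubes that meet $K_i$ and the number that are contained in $K_i$ are both $(|K_i|+o(1))h^{-d}$. For small $h$ all of them lie in the domain of $\phi_i$. Map their interiors by $\phi_i$ and sum over $i$. The first families give (a) and the second give (b), with the spare factor $L$ absorbing the error terms.
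\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
\emph{Matching the cubes.} Define $L>1$ by $\vol(\Omega')=L^{8d+2}\vol(\Omega)$, so that
\[
L^{d+1}\vol(\Omega)\,h^{-d}=L^{-d-1}\vol(\Omega')\,(L^6h)^{-d}.
\]
Fix $h$ small. By Lemma \ref{lem:count}, there are $L$-cubes $D_1,\dots,D_m$ of side $h$ whose closures cover $\Omega$, and disjoint $L$-cubes $D_1',\dots,D_m'\subset\Omega'$ of side $L^6h$. Composing their charts with the dilation by $L^6$, we obtain diffeomorphisms $f_j:D_j\to D_j'$ with
\[
L^4|\xi|\leq|Df_j(\xi)|\leq L^8|\xi|.
\]
Put $\beta=L^8$. Since $d\geq2$, we have $L^8(L^4)^{-d}\leq1$. Lemma \ref{lem:pullback} and the disjointness of the $D_j'$ then give
\begin{equation}\label{eq:pieces}
\sum_{j=1}^mE_\e(u\circ f_j,D_j)\leq\sum_{j=1}^mE_{\beta\e}(u,D_j')\leq E_{\beta\e}(u,\Omega')
\end{equation}
for every $u\in H^1(\Omega')$. None of these choices depends on $p$ or $\e$.

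\smallskip
\emph{The cutoff.} The compact set $\Sigma=\bigcup_j\partial D_j$ is a finite union of Lipschitz images of $n$-dimensional cubes. For small $\e$ it can be covered by $O(\e^{-n})$ balls of radius $\e$. Hence there is $C_0$ such that
\[
\vol\big(\Omega\cap\{\dist(\cdot,\Sigma)\leq2\e\}\big)\leq C_0\,\e .
\]
As $\Omega$ has finite volume, we may enlarge $C_0$ so that this holds for all $\e>0$. Let
\[
v=\min\big\{1,\ \big(\e^{-1}\dist(\cdot,\Sigma)-1\big)^+\big\}.
\]
Then $|\nabla v|\leq1/\e$, $v$ vanishes near $\Sigma$, and $v=1$ where $\dist(\cdot,\Sigma)>2\e$. Since $W(1)=0$,
\begin{equation}\label{eq:cutoff}
E_\e(v,\Omega)\leq\Big(\tfrac12+\max_{[0,1]}W\Big)C_0=:C .
\end{equation}

\smallskip
\emph{Gluing.} The set $\Omega\setminus\Sigma$ is the disjoint union of the open sets
\[
G_j=(\Omega\cap D_j)\setminus(\Sigma\cup D_1\cup\dots\cup D_{j-1}).
\]
For $u\in H^1(\Omega')$, set $Tu=0$ on $\Omega\cap\Sigma$ and
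\[
Tu=\max\big\{-v,\ \min\{u\circ f_j,\,v\}\big\}\qquad\text{on }G_j .
\]
Recall that on any open set, $\max$ and $\min$ are continuous operations on $H^1$, and that almost everywhere the result has the value and the gradient of one of the two arguments; see \cite[Chapter 1]{HKM}. So $u\mapsto Tu|_{G_j}$ is an odd continuous map into $H^1(G_j)$. Every $Tu$ vanishes on the $\e$-neighborhood of $\Sigma$, so the pieces fit together and $T:H^1(\Omega')\to H^1(\Omega)$ is odd and continuous.

At almost every point of $G_j$, the pair $(Tu,\nabla Tu)$ equals $(u\circ f_j,\nabla(u\circ f_j))$ or $\pm(v,\nabla v)$. Because $W$ is even and nonnegative,
\[
e_\e(Tu)\leq e_\e(u\circ f_j)+e_\e(v)\qquad\text{almost everywhere on }G_j .
\]
Integrate, sum over $j$, and use \eqref{eq:pieces} and \eqref{eq:cutoff}. As $\Sigma$ has measure zero, we obtain
\[
E_\e(Tu,\Omega)\leq E_{\beta\e}(u,\Omega')+C .
\]
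The theorem now follows from Lemma \ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\Omega$ be a region, for instance the interior of $M$, and let $0<r<\vol(\Omega)^{1/d}<R$. Apply Theorem \ref{thm:comparison} to the pairs $(Q_r,\Omega)$ and $(\Omega,Q_R)$. By \eqref{eq:scale}, there is $C$ independent of $p$ such that
\[
r^n\ell_p(Q)-C\leq\ell_p(\Omega)\leq R^n\ell_p(Q)+C .
\]
By Theorem \ref{thm:cube}, every limit point of $p^{-1/d}\ell_p(\Omega)$ lies in $[\tau(n)r^n,\tau(n)R^n]$. Letting $r$ and $R$ tend to $\vol(\Omega)^{1/d}$, we conclude that
\[
\lim_{p\to\infty}p^{-1/d}\ell_p(\Omega)=\tau(n)\vol(\Omega)^{n/d}.\qedhere
\]
\end{proof}

\begin{rem}
We defined $\ell_p$ by a lower limit in $\e$, as in \cite{GG2}. All the estimates above hold for each $\e$, so the same proof gives a Weyl law for the upper limit, with a constant $\overline\tau(n)\geq\tau(n)$. For smooth double-well potentials and $n\geq2$, Dey's theorem \cite{Dey}, applied to any one closed manifold, shows that both constants equal the constant of \cite{LMN}. This identification is not used above.
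\end{rem}

\end{document}
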